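\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FK}{\widehat{1}_K}

\begin{document}

\title{On the Multiple Covering and Packing Densities of Smooth Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\vartheta_T^k(K)$ and $\vartheta_L^k(K)$ for the least densities of $k$-fold coverings by translates and by lattice translates of a convex body $K$. K.~Sriamorn and A.~Wetayawanich \cite{SW} proved that these numbers agree for all $k$ when $K$ is a triangle. We prove that $\vartheta_T^k(K)<\vartheta_L^k(K)$ for all sufficiently large $k$ when $K$ is the circle, or any convex disk with smooth boundary of positive curvature. In fact, the ratio of $\vartheta_T^k(K)-k$ to $\vartheta_L^k(K)-k$ tends to zero faster than any negative power of $\log k$, and a lattice can make up only a vanishing proportion of an optimal covering. The corresponding statements hold for packings, and in every dimension $d\not\equiv1\pmod 4$.
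\end{abstract}

\section{Introduction}

Let $K$ be a convex body in $\R^d$, $d\ge2$, and let $|K|$ be its volume. When $d=2$ we speak of a \emph{convex disk}. Let $X$ be a locally finite family of points, with repetitions allowed. The arrangement $K+X=\{K+x:x\in X\}$ is a \emph{$k$-fold covering} if every point of $\R^d$ lies in $k$ or more of its members. It is a \emph{$k$-fold packing} if no point is interior to more than $k$ members. Put $Q_l=[-l,l]^d$. We consider only families for which
$$N(X)=\lim_{l\to\infty}\frac{\#(X\cap Q_l)}{|Q_l|}$$
exists and is finite, and we call $|K|N(X)$ the \emph{density} of $K+X$.

The infimum of the densities of $k$-fold coverings is denoted by $\vartheta_T^k(K)$, and the supremum of the densities of $k$-fold packings by $\delta_T^k(K)$. Restricting $X$ to lattices gives $\vartheta_L^k(K)$ and $\delta_L^k(K)$. These four numbers are affine invariants, and
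$$\delta_L^k(K)\le\delta_T^k(K)\le k\le\vartheta_T^k(K)\le\vartheta_L^k(K).$$
We call $K$ \emph{smooth} if its boundary is of class $C^\infty$ and has positive Gaussian curvature everywhere. No symmetry is assumed.

The basic question is whether lattices are optimal. In the plane and for $k=1$, this is true for packings \cite{Rogers} and for coverings by centrally symmetric disks \cite{FT}. The Bambah--Rogers conjecture \cite{BR} asserts it for coverings by any convex disk. It was confirmed for triangles by J.~Januszewski \cite{Jan}, and for quarter-convex disks by K.~Sriamorn and F.~Xue \cite{SX}. For a triangle $T$, lattices remain optimal at every multiplicity. Indeed, K.~Sriamorn and A.~Wetayawanich \cite{SW} and K.~Sriamorn \cite{Sr} showed that
$$\vartheta_T^k(T)=\vartheta_L^k(T)=k+\frac12,\qquad \delta_T^k(T)=\delta_L^k(T)=\frac{2k^2}{2k+1}.$$

For the circle, A.~Heppes \cite{Heppes} found a double packing and L.~Danzer \cite{Danzer} a double covering that are better than all lattice ones. As far as we know, strict inequality for the circle has been established only for a few small values of $k$. For large $k$, U.~Bolle \cite{Bolle} proved that the $k$-fold lattice densities of the $d$-dimensional ball differ from $k$ by at least a constant times $k^{(d-1)/2d}$, provided that $d\not\equiv1\pmod4$. The standard methods of discrepancy theory \cite{BC,Mat} produce non-lattice arrangements with a difference of this same order. They therefore do not decide whether lattices are optimal.

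Our main result decides the question for all large multiplicities.

\begin{thm}\label{main}
Let $K\subset\R^d$ be a smooth convex body, where $d\not\equiv1\pmod4$. Then, for all sufficiently large $k$,
$$\vartheta_T^k(K)<\vartheta_L^k(K)\qquad\text{and}\qquad\delta_T^k(K)>\delta_L^k(K).$$
\end{thm}

It is a consequence of two sharper statements. The first goes below Bolle's order of magnitude.

\begin{thm}\label{upper}
For each $d\ge2$ there is $c_d>0$ with the following property. Put
$$E(k)=k^{\frac{d-1}{2d}}\exp\bigl(-c_d(\log\log k)^2\bigr).$$
If $K\subset\R^d$ is a smooth convex body and $k$ is sufficiently large, then
$$\vartheta_T^k(K)\le k+E(k)\qquad\text{and}\qquad\delta_T^k(K)\ge k-E(k).$$
\end{thm}

The second extends Bolle's bound to all smooth bodies, and to all arrangements that contain a lattice. If $X$ contains a translate of a $d$-dimensional lattice $\Lambda$, we call $\varepsilon=(N(X)\det\Lambda)^{-1}\in(0,1]$ the \emph{share} of this translate.

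\begin{thm}\label{lower}
Let $K\subset\R^d$ be a smooth convex body, where $d\not\equiv1\pmod4$. There is $c>0$ such that the following holds for all sufficiently large $k$. If $K+X$ is a $k$-fold covering or packing of density $\vartheta$, and $X$ contains a lattice translate of share $\varepsilon$, then
$$|\vartheta-k|\ge c\,\varepsilon^{\frac{d+3}{2}}k^{\frac{d-1}{2d}}.$$
\end{thm}

So optimal arrangements are far from being lattices, and the property of triangles found in \cite{SW} is exceptional.

\begin{cor}\label{conseq}
Let $d\not\equiv1\pmod4$.
\begin{enumerate}
\item[(a)] Let $K$ be smooth and $k$ large, and let $K+X$ be a $k$-fold covering or packing of optimal density. Then every lattice translate in $X$ has share at most $\exp\bigl(-\frac{c_d}{d+3}(\log\log k)^2\bigr)$. In particular, for fixed $A$ and large $k$, the family $X$ is not a union of at most $(\log k)^A$ translates of lattices.
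\item[(b)] For a typical convex body in $\R^d$, in the sense of Baire category, both inequalities of Theorem \ref{main} hold for infinitely many $k$.
\item[(c)] There is a constant $C$ such that both inequalities hold for the regular $n$-gon whenever $k\ge C$ and $n\ge Ck^{3/8}$.
\end{enumerate}
\end{cor}

These results do not settle the Bambah--Rogers conjecture, which concerns $k=1$. They also leave open the comparison with lattices when $d\equiv1\pmod4$, and the true order of $\vartheta_T^k(K)-k$. The threshold for $k$ given by the proof is very large.

The construction behind Theorem \ref{upper} spreads the translates unevenly on purpose. First, we find a direction in which the two opposite boundary points of $K$ have the same curvature. Near this direction the Fourier transform of $1_K$ almost vanishes on a set described by a congruence. Next, we solve this congruence for all signed sums of a long list of frequencies. The Riesz product formed from these frequencies is a very uneven density, yet it gives almost the same mass to every translate of $K$. Finally, we divide space into cells of mass one and choose one point in each cell. For an uneven density, fewer cells meet the boundary of a translate of $K$, and so the error made in this step is smaller.

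Choosing one random point in each cell is J.~Beck's method \cite{BC}, and forming the cells along a space-filling curve follows \cite{HO}. Placing frequencies near the zeros of a Fourier transform is an idea used for lattice points in balls by L.~Parnovski and A.~Sobolev \cite{PS}. The proof of Theorem \ref{lower} uses a positivity argument of the Cassels--Montgomery type \cite{Mont}. The discrepancy lower bounds of Beck and Montgomery do not conflict with Theorem \ref{upper}, since they use at least two sizes of the body; see the discussions in \cite{BMS,BCT}.

\section{Normal Position of a Smooth Body}

From now on $K$ is smooth. The letters $C,c$ and the constants implied by $O(\cdot)$ are positive, depend only on $K$, and may change from line to line. We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. Let $h$ be the support function of $K$, and let
$$w(\xi)=h(\xi)+h(-\xi),\qquad \gamma=\frac{d-1}{4},\qquad \FK(\xi)=\int_Ke(-\xi\cdot y)\,dy.$$
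For $\xi\ne0$, let $\kappa(\xi)$ be the Gaussian curvature of $\partial K$ at the point with outer normal $\xi/|\xi|$. The functions $h$ and $\kappa$ are $C^\infty$ away from the origin. For a unit vector $u$, the Hessian of $h$ at $u$ annihilates $u$, and on $u^\perp$ it is positive definite with determinant $1/\kappa(u)$.

We use two classical estimates (\cite{Herz}; see also \cite[Section 7.7]{Hor}). For $|\xi|\ge1$,
\begin{equation}\label{surface}
\Bigl|\int_{\partial K}e(-\xi\cdot y)\,dS(y)\Bigr|\le C|\xi|^{-\frac{d-1}{2}},
\end{equation}
where $dS$ is the surface measure, and
$$2\pi|\xi|^{\frac{d+1}{2}}\FK(\xi)=\frac{e\bigl(-h(\xi)+\frac{d+1}{8}\bigr)}{\sqrt{\kappa(\xi)}}+\frac{e\bigl(h(-\xi)-\frac{d+1}{8}\bigr)}{\sqrt{\kappa(-\xi)}}+O(|\xi|^{-1}).$$
Taking absolute values in the second estimate gives
\begin{equation}\label{herz}
2\pi|\xi|^{\frac{d+1}{2}}|\FK(\xi)|=\left|\frac1{\sqrt{\kappa(\xi)}}-\frac{e(w(\xi)-\gamma)}{\sqrt{\kappa(-\xi)}}\right|+O(|\xi|^{-1}).
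\end{equation}

Let $e_1,\ldots,e_d$ be the standard basis. We say that $K$ is in \emph{normal position} if
$$\kappa(e_1)=\kappa(-e_1)\qquad\text{and}\qquad w(e_1+se_2)=1+\gamma s^2+O(|s|^3)\quad(|s|\le1).$$

\begin{lem}\label{normal}
Every smooth convex body has a linear image in normal position.
\end{lem}
\begin{proof}
The odd continuous function $\kappa(u)-\kappa(-u)$ has a zero on the unit sphere. After a rotation, this zero is $e_1$. Put $z=\nabla w(e_1)$, so that $z_1=w(e_1)>0$. Let $A$ be a linear map with $Az=e_1$ whose restriction $A'$ to $e_1^\perp$ is an automorphism of $e_1^\perp$. Then $A^{\top}e_1=e_1/z_1$.

The support function of $AK$ is $h(A^\top\xi)$. Hence the function $w$ of $AK$ has gradient $Az=e_1$ at $e_1$, and so has value $1$ there. Let $H_\pm$ be the Hessians of $h$ at $\pm e_1$, restricted to $e_1^\perp$. The corresponding matrices for $AK$ are $z_1A'H_\pm A'^{\top}$. Their determinants are still equal, so the two curvatures are still equal. The second derivative of the new function $w$ at $e_1$ in the direction $e_2$ is positive, and we make it $2\gamma$ by multiplying $A'$ by a positive number.
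\end{proof}

\begin{lem}\label{small}
Suppose that $K$ is in normal position. Let $\xi=(\xi_1,\xi_2,0,\ldots,0)$, where $\xi_1$ is a positive integer and $|\xi_2|\le\xi_1$. For every integer $j\equiv1\pmod4$,
$$|\FK(\xi)|\le C\xi_1^{-\frac{d+1}{2}}\left(\Bigl|\frac{\xi_2^2}{\xi_1}-j\Bigr|+\frac{|\xi_2|^3}{\xi_1^2}+\frac{1+|\xi_2|}{\xi_1}\right).$$
\end{lem}
\begin{proof}
By homogeneity,
$$w(\xi)-\gamma=\xi_1+\gamma(j-1)+\gamma\Bigl(\frac{\xi_2^2}{\xi_1}-j\Bigr)+O\Bigl(\frac{|\xi_2|^3}{\xi_1^2}\Bigr),$$
and $\xi_1+\gamma(j-1)$ is an integer. Also, $\kappa(\xi)^{-1/2}-\kappa(-\xi)^{-1/2}=O(|\xi_2|/\xi_1)$. Now apply (\ref{herz}).
\end{proof}

The next lemma does not need normal position. It is the only step that uses the restriction on the dimension.

\begin{lem}\label{large}
Suppose that $d\not\equiv1\pmod4$. If $|\xi|$ is sufficiently large and $\|w(\xi)\|\le1/8$, then $|\FK(\xi)|\ge c|\xi|^{-(d+1)/2}$.
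\end{lem}
\begin{proof}
Since $\|\gamma\|\ge1/4$, we have $\|w(\xi)-\gamma\|\ge1/8$. For positive $a,b$ we have $|a-b\,e(t)|\ge2\sqrt{ab}\,|\sin\pi t|$. The claim follows from (\ref{herz}).
\end{proof}

\section{Definition of the Frequencies}

In this section and the next two, $K$ is in normal position. We begin with an exact solution of the congruence suggested by Lemma \ref{small}. For a positive integer $D$, put
$$m_i=4^{D-i}13^i,\qquad n_i=2^{D-i}\qquad(i=1,\ldots,D),\qquad M=3\cdot13^D.$$

\begin{lem}\label{arith}
There is a positive integer $P\le M^{3^D}$ with the following properties. Let $\sigma_1,\ldots,\sigma_D\in\{0,\pm1,\pm2\}$ be not all zero, and put $m=\sum\sigma_im_i$ and $n=\sum\sigma_in_i$. Then
\begin{enumerate}
\item[(a)] $1\le|m|\le M$ and $|n|\le M$;
\item[(b)] if all $|\sigma_i|\le1$ and $m>0$, then $Pn^2/m$ is an integer congruent to $1$ modulo $4$.
\end{enumerate}
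\end{lem}
\begin{proof}
Since $m_i/m_{i+1}=4/13$, we have $\sum_{i<j}m_i<\frac49m_j$. Therefore, if $j$ is the largest index with $\sigma_j\ne0$, then $m$ is nonzero and has the sign of $\sigma_j$. Moreover, $2\sum n_i\le2\sum m_i<\frac{26}{9}\,13^D$. This proves (a).

In (b) we must have $\sigma_j=1$. Then $m=4^{D-j}m'$ and $n=2^{D-j}n'$, where
$$m'=13^j+\sum_{i<j}\sigma_i4^{j-i}13^i,\qquad n'=1+\sum_{i<j}\sigma_i2^{j-i}.$$
Thus $m'\equiv1\pmod4$ and $n'$ is odd. Let $P$ be the product of the numbers $m'$ over all choices of $(\sigma_i)$ allowed in (b). There are at most $3^D$ choices, and $0<m'\le M$. Finally, $Pn^2/m=(P/m')\,n'^2$, and both factors are integers congruent to $1$ modulo $4$.
\end{proof}

We shall use this system of frequencies at many widely separated scales. Let $N$ be a large integer, and put
$$R=N^{1/d},\qquad D=\Bigl\lfloor\frac14\log\log R\Bigr\rfloor,\qquad p=d+6,$$
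$$T_1=\exp\sqrt{\log R},\qquad T_{\ell+1}=T_\ell^{\,p}\quad(\ell\ge1).$$
Let $L$ be the largest integer with $T_{L+1}\le R^{1/4}$, and put $J=LD$. Then
\begin{equation}\label{sizeJ}
L=\frac{\log\log R}{2\log p}+O(1),\qquad J=\Bigl(\frac1{8\log p}+o(1)\Bigr)(\log\log N)^2.
\end{equation}
Since $3^D\le(\log R)^{0.3}$, we have $\log P=o(\sqrt{\log R})$. Hence, for large $N$,
\begin{equation}\label{sizes}
\max\{P,M,2^J\}\le T_1^{1/10}.
\end{equation}
For $\ell=1,\ldots,L$, define the positive integers
$$q_\ell=\Bigl\lfloor\frac{\sqrt{R/P}}{T_\ell}\Bigr\rfloor,\qquad a_\ell=Pq_\ell^2,\qquad b_\ell=Pq_\ell.$$
They satisfy
\begin{equation}\label{ab}
\frac{b_\ell^2}{a_\ell}=P,\qquad b_\ell\le a_\ell,\qquad \frac{R}{4T_\ell^2}\le a_\ell\le\frac{R}{T_\ell^2}.
\end{equation}
Our $J$ frequencies are the integer vectors
$$\omega_{\ell,i}=(a_\ell m_i,\ b_\ell n_i,\ 0,\ldots,0)\qquad(1\le\ell\le L,\ 1\le i\le D).$$

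\begin{lem}\label{freq}
Let $N$ be large, and let $\xi=\sum\sigma_{\ell,i}\,\omega_{\ell,i}$, where the coefficients lie in $\{0,\pm1,\pm2\}$ and are not all zero. Then $|\xi|\ge R^{1/2}$. If all $|\sigma_{\ell,i}|\le1$, then also
$$|\FK(\xi)|\le CR^{-\frac{d+1}{2}}T_1^{-2}.$$
\end{lem}
\begin{proof}
Let $\ell$ be the smallest index for which some $\sigma_{\ell,i}$ is nonzero. Write $T,a,b$ for $T_\ell,a_\ell,b_\ell$, and put $m=\sum_i\sigma_{\ell,i}m_i$ and $n=\sum_i\sigma_{\ell,i}n_i$. Replacing $\xi$ by $-\xi$ changes neither assertion, so by Lemma \ref{arith} we may assume that $m\ge1$. We have
$$\sum_{\ell'>\ell}\frac{a_{\ell'}}{a}\le\sum_{\ell'>\ell}\frac{b_{\ell'}}{b}\le\sum_{\ell'>\ell}\frac{2T}{T_{\ell'}}\le4T^{1-p}.$$
Consequently,
$$\xi_1=a(m+\alpha),\qquad\xi_2=b(n+\beta),\qquad|\alpha|,|\beta|\le4MT^{1-p}\le T^{2-p}.$$
As $T^p\le R^{1/4}$, it follows that $\xi_1\ge a/2\ge R/(8T^2)\ge R^{1/2}$.

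Now suppose that all $|\sigma_{\ell,i}|\le1$, and put $j=Pn^2/m$. By Lemma \ref{arith}, $j$ is an integer and $j\equiv1\pmod4$. By (\ref{sizes}) and (\ref{ab}),
$$\Bigl|\frac{\xi_2^2}{\xi_1}-j\Bigr|=P\Bigl|\frac{(n+\beta)^2}{m+\alpha}-\frac{n^2}{m}\Bigr|\le CPM^2T^{2-p}\le CT^{3-p}.$$
Since $|\xi_2|\le2Mb=2M\sqrt{Pa}$, we also have
$$\frac{|\xi_2|^3}{\xi_1^2}+\frac{1+|\xi_2|}{\xi_1}\le\frac{CM^3P^{3/2}}{\sqrt a}\le\frac{CT^2}{\sqrt R}\le CT^{3-p}.$$
In particular, $|\xi_2|\le\xi_1$. Lemma \ref{small} now gives
$$|\FK(\xi)|\le C\Bigl(\frac{R}{T^2}\Bigr)^{-\frac{d+1}{2}}T^{3-p}=CR^{-\frac{d+1}{2}}T^{-2},$$
and $T\ge T_1$.
\end{proof}

\section{An Uneven Density}

Consider the $\Z^d$-periodic function
$$\rho(x)=\prod_{\ell=1}^L\prod_{i=1}^D\Bigl(1+\frac12\cos(2\pi\,\omega_{\ell,i}\cdot x)\Bigr).$$
Clearly $2^{-J}\le\rho\le2^J$. In all three lemmas below, $N$ is assumed to be large.

\begin{lem}\label{slow}
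If $|x-y|\le T_1^{1/2}/R$, then $\rho(x)\le2\rho(y)$.
\end{lem}
\begin{proof}
By (\ref{ab}), $|\omega_{\ell,i}|\le2MR/T_1^2$. Hence (\ref{sizes}) gives
$$|\nabla\log\rho|\le2\pi\sum_{\ell,i}|\omega_{\ell,i}|\le\frac{4\pi JMR}{T_1^2}\le\frac{R}{T_1}.$$
So $|\log\rho(x)-\log\rho(y)|\le T_1^{-1/2}$.
\end{proof}

\begin{lem}\label{mass}
The mean of $\rho$ over $[0,1]^d$ is $1$, and for every $x\in\R^d$,
$$\bigl|N(\rho*1_K)(x)-N|K|\bigr|\le CR^{\frac{d-1}{2}}T_1^{-1}.$$
\end{lem}
\begin{proof}
Expand the product. We obtain $1$ plus a combination of exponentials $e(\xi\cdot x)$, where $\xi=\sum\sigma_{\ell,i}\omega_{\ell,i}$ has coefficients in $\{0,\pm1\}$, not all zero. The weights in this combination are positive, and their sum is less than $(3/2)^J\le T_1$. By Lemma \ref{freq}, none of these $\xi$ is zero, so the mean is $1$. Convolution with $1_K$ multiplies $e(\xi\cdot x)$ by $\FK(\xi)$. The estimate follows from Lemma \ref{freq} and $N=R^d$.
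\end{proof}

The unevenness of $\rho$ enters through the following bound, which is uniform in the position of $K$.

\begin{lem}\label{boundary}
For every $x\in\R^d$,
$$\int_{\partial K}\rho(x-y)^{\frac{d-1}{d}}\,dS(y)\le C\exp\Bigl(-\frac{J}{72d}\Bigr).$$
\end{lem}
\begin{proof}
Put $\theta=(d-1)/d$. For $|t|\le1/2$, the second derivative of $(1+t)^\theta$ is at most $-\frac49\theta(1-\theta)\le-\frac{2}{9d}$. Thus $(1+t)^\theta\le1+\theta t-t^2/(9d)$, and so
$$\Bigl(1+\frac12\cos2\pi s\Bigr)^\theta\le g(s):=1+\frac\theta2\cos2\pi s-\frac{\cos^22\pi s}{36d}.$$
The trigonometric polynomial $g$ has degree $2$ and constant term $1-\frac1{72d}$. The absolute values of its coefficients have sum at most $2$.

Now $\rho(x)^\theta\le\prod g(\omega_{\ell,i}\cdot x)$. By Lemma \ref{freq}, this product equals $(1-\frac1{72d})^J$ plus a combination of exponentials with frequencies $|\xi|\ge R^{1/2}$. The absolute values of their weights have sum at most $2^J$. By (\ref{surface}), the integral is at most
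$$C\Bigl(1-\frac1{72d}\Bigr)^J+C\,2^JR^{-\frac{d-1}{4}}.$$
By (\ref{sizeJ}), the second term is smaller than $e^{-J}$.
\end{proof}

\section{From the Density to Translates}

In this section we prove the following.

\begin{thm}\label{points}
There is $c_d>0$, depending only on $d$, with the following property. For every sufficiently large $N$ there are points $y_1,\ldots,y_N\in[0,1]^d$ such that the multiplicity function
$$F(x)=\sum_{j=1}^N\sum_{v\in\Z^d}1_K(x-y_j-v)$$
satisfies, for all $x\in\R^d$,
$$\bigl|F(x)-N|K|\bigr|\le N^{\frac{d-1}{2d}}\exp\bigl(-2c_d(\log\log N)^2\bigr).$$
\end{thm}

We start by defining the cells. There is a map $\Phi:[0,1]\to[0,1]^d$ that carries Lebesgue measure to Lebesgue measure and satisfies $|\Phi(t)-\Phi(t')|\le C|t-t'|^{1/d}$; the Peano curve is an example \cite{Milne}. By Lemma \ref{mass}, we can split $[0,1]$ into consecutive closed intervals $I_1,\ldots,I_N$ with
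$$\int_{I_j}N\rho(\Phi(t))\,dt=1.$$
The \emph{cells} $S_j=\Phi(I_j)$ are compact and connected. Put
$$s(y)=(N\rho(y))^{-1/d}.$$
By (\ref{sizes}), $N^{-2}\le s(y)\le T_1^{1/10}/R$. Therefore Lemma \ref{slow} applies to any two points whose distance is at most a fixed multiple of $\max s$.

\begin{lem}\label{diam}
For every $y\in S_j$, the diameter of $S_j$ is at most $Cs(y)$.
\end{lem}
\begin{proof}
We have $|I_j|\le(\max s)^d$, so the diameter of $S_j$ is at most $C\max s$. Hence $\rho\ge\rho(y)/2$ on $S_j$. This gives $|I_j|\le2s(y)^d$, and the lemma follows.
\end{proof}

Let $\eta=N^{-2}$, and let $B$ be the closed unit ball. Define
$$K^+=K+\eta B,\qquad K^-=\{y:y+\eta B\subset K\},\qquad W=K^+\setminus\operatorname{int}K^-.$$
Every point of $W$ is within distance $\eta$ of $\partial K$, and $|W|\le C\eta$. Given $x\in\R^d$, call an index $j$ \emph{active at $x$} if $S_j+v$ meets $x-W$ for some $v\in\Z^d$.

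\begin{lem}\label{active}
For every $x$, the number of indices active at $x$ is at most
$$V:=CR^{d-1}\exp\Bigl(-\frac{J}{72d}\Bigr).$$
\end{lem}
\begin{proof}
Let $U$ be the union of all sets $S_j+v$ that meet $x-W$. If $j$ is active and $t\in I_j$, then $\sum_v1_U(\Phi(t)+v)\ge1$. So the number of active indices is at most
$$\int_0^1N\rho(\Phi(t))\sum_{v\in\Z^d}1_U(\Phi(t)+v)\,dt=N\int_U\rho.$$
Put $\Gamma=x-\partial K$, and let $\nu$ be the unit normal of $\Gamma$. Take $y'\in U$, and let $y$ be a point of $\Gamma$ nearest to $y'$. By Lemma \ref{diam}, $|y'-y|\le\eta+Cs(y')\le Cs(y')$. By Lemma \ref{slow}, the values $\rho(y')$ and $\rho(y)$ agree within a factor $2$. Thus $y'=y+t\nu(y)$ with $|t|\le Cs(y)$. The map $(y,t)\mapsto y+t\nu(y)$ has bounded Jacobian for $|t|\le1$. Consequently,
$$N\int_U\rho\le C\int_\Gamma N\rho(y)s(y)\,dS(y)=CR^{d-1}\int_\Gamma\rho^{\frac{d-1}{d}}\,dS,$$
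and Lemma \ref{boundary} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
Choose $t_j\in I_j$ independently, with probability density $N\rho(\Phi(t))$, and put $y_j=\Phi(t_j)$. For fixed $x$, let
$$Z_j^\pm(x)=\sum_{v\in\Z^d}1_{K^\pm}(x-y_j-v),\qquad F^\pm(x)=\sum_{j=1}^NZ_j^\pm(x).$$
For each choice of sign, the variables $Z_j^\pm(x)$ are independent and take values in $[0,C]$. The expectation of $F^\pm(x)$ is $N(\rho*1_{K^\pm})(x)$. It differs from $N(\rho*1_K)(x)$ by at most $N2^J|W|\le1$.

If $j$ is not active at $x$, then $Z_j^\pm(x)$ is constant, because $S_j$ is connected and $\partial K^\pm\subset W$. Hence Lemma \ref{active} and Hoeffding's inequality give
$$\Pr\bigl(|F^\pm(x)-\mathbb{E}F^\pm(x)|\ge\lambda\bigr)\le2\exp(-c\lambda^2/V).$$
Let $G\subset[0,1]^d$ be a set of at most $CN^{2d}$ points that comes within distance $\eta$ of every point of the cube. Take $\lambda=C\sqrt{V\log N}$ with $C$ large. Then, with positive probability, $|F^\pm(x')-\mathbb{E}F^\pm(x')|<\lambda$ for both signs and all $x'\in G$. Fix such a choice of the points $y_j$.

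Whenever $|x-x'|\le\eta$, we have $F^-(x')\le F(x)\le F^+(x')$. Since $F$ is periodic, Lemma \ref{mass} yields, for every $x\in\R^d$,
$$\bigl|F(x)-N|K|\bigr|\le1+CR^{\frac{d-1}{2}}\Bigl(T_1^{-1}+\sqrt{\log N}\,\exp\Bigl(-\frac{J}{144d}\Bigr)\Bigr).$$
By (\ref{sizeJ}), this proves the theorem for any $c_d$ with $2c_d<(1152\,d\log p)^{-1}$.
\end{proof}

\section{Arrangements Containing a Lattice}

In this section we prove Theorem \ref{lower}. Normal position is no longer assumed. Let $K+X$ be a $k$-fold covering or packing of density $\vartheta$, and write $N=N(X)$. For $\zeta\in\R^d$, put
$$S_l(\zeta)=\frac1{|Q_l|}\sum_{x\in X\cap Q_l}e(-\zeta\cdot x),\qquad S(\zeta)=\limsup_{l\to\infty}|S_l(\zeta)|.$$

\begin{lem}\label{onesided}
For every $\zeta\ne0$, we have $|\FK(\zeta)|\,S(\zeta)\le|\vartheta-k|$.
\end{lem}
\begin{proof}
Let $F(y)=\sum_{x\in X}1_K(y-x)$. Since $N(X)$ exists, only $o(l^d)$ points of $X$ lie within a fixed distance of $\partial Q_l$. Hence, for every $\zeta$,
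$$\frac1{|Q_l|}\int_{Q_l}F(y)e(-\zeta\cdot y)\,dy=\FK(\zeta)S_l(\zeta)+o(1).$$
The function $F-k$ is either nonnegative or almost everywhere nonpositive. So the case $\zeta=0$ shows that the mean of $|F-k|$ over $Q_l$ tends to $|\vartheta-k|$. If $\zeta\ne0$, the mean of $e(-\zeta\cdot y)$ tends to zero, and we may replace $F$ by $F-k$ in the display. This gives the lemma.
\end{proof}

\begin{lem}\label{peak}
Suppose that $X$ contains $\Lambda+t$ with share $\varepsilon$, and let $\xi$ be a nonzero vector of the dual lattice $\Lambda^*$. Then there is an integer $n$ with
$$1\le n\le16/\varepsilon,\qquad\|w(n\xi)\|\le1/8,\qquad S(n\xi)\ge\varepsilon N/2.$$
\end{lem}
\begin{proof}
Let $H=\lceil16/\varepsilon\rceil$. By the pigeonhole principle, there is a set $A\subset\{1,\ldots,H\}$ with $\#A\ge H/8\ge2/\varepsilon$ such that the numbers $a\,w(\xi)$, $a\in A$, lie modulo $1$ in one interval of length $1/8$. Consider
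$$\frac1{|Q_l|}\sum_{x\in X\cap Q_l}\Bigl|\sum_{a\in A}e\bigl(a\,\xi\cdot(x-t)\bigr)\Bigr|^2.$$
All terms are nonnegative, and each $x\in\Lambda+t$ contributes $(\#A)^2$ to the outer sum. Expanding the square and letting $l\to\infty$, we get
$$(\#A)^2\varepsilon N\le(\#A)N+\sum_{a\ne a'}S\bigl((a-a')\xi\bigr).$$
The first term on the right is at most half of the left side. Hence $S((a-a')\xi)\ge\varepsilon N/2$ for some $a\ne a'$. Since $S$ is even and $w(n\xi)=nw(\xi)$ for $n>0$, the integer $n=|a-a'|$ has all three properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume that $|\vartheta-k|\le k/2$, so that $ck\le N\le Ck$. The lattice $\Lambda^*$ has determinant $\varepsilon N\le N$. By Minkowski's theorem, it contains a nonzero vector of length at most $r=\sqrt d\,N^{1/d}$. A suitable multiple $\xi$ of this vector satisfies $r/2\le|\xi|\le r$. Take $n$ from Lemma \ref{peak}. Then $|n\xi|\ge r/2$ is large, and Lemmas \ref{onesided} and \ref{large} give
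$$|\vartheta-k|\ge c\Bigl(\frac{16r}{\varepsilon}\Bigr)^{-\frac{d+1}{2}}\,\frac{\varepsilon N}{2}\ge c\,\varepsilon^{\frac{d+3}{2}}k^{\frac{d-1}{2d}}.\qedhere$$
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{normal} and affine invariance, we may assume that $K$ is in normal position. Take $c_d$ from Theorem \ref{points}. For large $k$ we have $2|K|\le E(k)\le k/2$. Moreover, if $k/2\le N|K|\le2k$, then the error bound in Theorem \ref{points} is at most $E(k)/2$. In both cases below, let $X=\{y_1,\ldots,y_N\}+\Z^d$ be given by that theorem, so that $K+X$ has density $N|K|$.

First take $N=\lfloor(k+E(k))/|K|\rfloor$. Then
$$k+E(k)/2\le N|K|\le k+E(k).$$
Hence $F\ge k$ everywhere, and $K+X$ is a $k$-fold covering of density at most $k+E(k)$.

Next take $N=\lceil(k-E(k))/|K|\rceil$. Then
$$k-E(k)\le N|K|\le k-E(k)/2.$$
Hence $F\le k$ everywhere, and $K+X$ is a $k$-fold packing of density at least $k-E(k)$.
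\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{lower} with $\varepsilon=1$ shows that
$$\vartheta_L^k(K)\ge k+ck^{\frac{d-1}{2d}}\qquad\text{and}\qquad\delta_L^k(K)\le k-ck^{\frac{d-1}{2d}}.$$
Together with Theorem \ref{upper}, this gives
$$\max\left\{\frac{\vartheta_T^k(K)-k}{\vartheta_L^k(K)-k},\ \frac{k-\delta_T^k(K)}{k-\delta_L^k(K)}\right\}\le C\exp\bigl(-c_d(\log\log k)^2\bigr).$$
The right side is less than $1$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conseq}]
(a) An optimal arrangement has $|\vartheta-k|\le E(k)$. By Theorem \ref{lower}, every share $\varepsilon$ then satisfies
$$c\,\varepsilon^{(d+3)/2}\le\exp\bigl(-c_d(\log\log k)^2\bigr),$$
which implies the stated bound for large $k$. If $X$ is a union of $m$ lattice translates, then one of them has share at least $1/m$.

(b) Suppose that $K_0\subset K_1\subset\lambda K_0$ for convex bodies $K_0,K_1$. Enlarging a body preserves coverings, and shrinking it preserves packings. So each of the four densities of $K_1$ is within a factor $\lambda^d$ of the corresponding density of $K_0$. In particular, for fixed $k$ these densities are continuous in the Hausdorff metric. For each $m$, the bodies that satisfy both strict inequalities for some $k\ge m$ therefore form an open set. This set contains all smooth bodies by Theorem \ref{main}, and so it is dense. The intersection of these sets over all $m$ is residual.

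(c) Apply the comparison in (b) to the circle and a circumscribed regular $n$-gon, with $\lambda=1/\cos(\pi/n)$. Their densities differ by $O(k/n^2)$. For the circle and large $k$, the gaps $\vartheta_L^k-\vartheta_T^k$ and $\delta_T^k-\delta_L^k$ are at least $ck^{1/4}$. Both gaps remain positive for the $n$-gon when $n\ge Ck^{3/8}$ and $C$ is large enough.
\end{proof}

\end{document}
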